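\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[$p$-Gauss curvature flow with flat side]
{A short proof of the regularity of\\ the $p$-Gauss curvature flow with flat side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Wang and Zhou determined the regularity, up to the interface, of a convex hypersurface with a flat side moving by the $p$-th power of its Gauss curvature. We give a short proof of their theorem, which yields the smoothness of the interface at the same time. The main observation is that a certain power of a pure second derivative of the support function is a subsolution of the linearized flow.
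\end{abstract}

\maketitle

\section{Introduction}

Let $\M_0$ be the boundary of a convex body in $\R^{n+1}$, $n\ge2$. We consider its evolution $\M_t$ under the $p$-Gauss curvature flow
\begin{equation}\label{flow}
\p_t y=-K^p\nu,
\end{equation}
where $y$ is the position vector, $K$ the Gauss curvature and $\nu$ the outward unit normal.

A smooth uniformly convex hypersurface remains so until it contracts to a point \cite{T,C1}. A flat side disappears at once if $p\le\frac1n$, but survives for a positive time if $p>\frac1n$ \cite{H,A2}. In the second case one asks how regular $\M_t$ is at the interface $\Gamma_t$, the boundary of the flat side $F_t$.

The $C^{1,\alpha}$ regularity is due to Daskalopoulos and Savin \cite{DS}. For non-degenerate data with $n=2$ and $p=1$, smoothness of the interface was proved for short time in \cite{DH} and for all time in \cite{DL}. The range $n=2$, $\frac12<p\le1$ was treated in \cite{KLR}. For all $n$ and all $p>\frac1n$, Huang, Wang and Zhou proved that $\Gamma_t$ is smooth \cite{HWZ1}, and then obtained the optimal regularity of $\M_t$ up to $\Gamma_t$ \cite{HWZ2}. Chau and Weinkove \cite{CW} gave another proof of the smooth case, for short time and smooth data. Our purpose is to give a short proof of the main theorem of \cite{HWZ2} which relies on none of these regularity results.

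Let $p>\frac1n$. Suppose that $\M_0\subset\{y_{n+1}\ge0\}$ has a single flat side, contained in $\{y_{n+1}=0\}$, and let $T^*$ be the time at which the flat side ceases to have interior points in this hyperplane. The lower part of $\M_t$ is the graph of a convex function $v(\cdot,t)\ge0$ over an open set $\Omega_t\subset\R^n$. Put
\[
\sigma=n-\frac1p,\qquad g=\Big(\frac{\sigma+1}{\sigma}\,v\Big)^{\frac{\sigma}{\sigma+1}} .
\]
The hypotheses are those of \cite{HWZ2}. The spaces $C_\mu$ are recalled at the end of this section.
\begin{itemize}
\item[(I1)] For small $\eps\ge0$, the principal curvatures of $\p\{v(\cdot,0)\le\eps\}$ lie between two positive constants.
\item[(I2)] On $\Gamma_0$, $|Dg(\cdot,0)|$ lies between two positive constants.
\item[(I3)] $\M_0\setminus F_0$ is smooth and locally uniformly convex, and $g(\cdot,0)\in C_\mu^{2+\alpha}(\overline{\{v>0\}})$.
\end{itemize}

\begin{theorem}\label{main}
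Let $p>\frac1n$ and assume {\rm(I1)--(I3)}. For $0<t<T^*$, the interface $\Gamma_t$ is smooth, uniformly convex and smooth in $t$, and $g\in C_\mu^{2+\beta}(\overline{\{v>0\}})$ for some $\beta\in(0,1)$. Moreover:
\begin{itemize}
\item[(1)] if $\frac2\sigma$ is an integer, then $g$ is $C^\infty$ up to $\Gamma_t$;
\item[(2)] otherwise $g\in C_\mu^{[2/\sigma],\,2+\beta_0}(\overline{\{v>0\}})$, where $\beta_0=\min\{1,\frac4\sigma-2[\frac2\sigma]\}$.
\end{itemize}
\end{theorem}

The graph is vertical over $\p\Omega_t$, so these statements are understood on compact subsets of $\{(y,t):y\in\Omega_t,\ 0<t<T^*\}$. The same applies to the following consequence.

\begin{corollary}\label{cor}
Under the same hypotheses, $|D^jv|\le C_j\dist(y,\Gamma_t)^{1+\frac1\sigma-j}$ in $\{v>0\}$ for all $j\ge0$. If $\frac1\sigma$ is an integer, then $v$ is $C^\infty$ up to $\Gamma_t$. Otherwise $v$ is of class $C^{1+[1/\sigma],\,1/\sigma-[1/\sigma]}$ up to $\Gamma_t$.
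\end{corollary}

The proof in \cite{HWZ2} starts from the short time theory of \cite{DH} and from the estimates of \cite{HWZ1}. The latter rest on Pogorelov type computations, a Bernstein theorem, a blow-up analysis and weighted $W^{2,q}$ estimates. They are then transferred to a hodograph transform of $g$, whose equation is not concave, and a second regularity theory is carried out there. We work with the support function $h$ until the last step, and use two observations.

First, $(D^2h(e,e))^{1/(1+\sigma)}$ is a subsolution of the linearized flow for every fixed vector $e$ (Lemma \ref{key}). Together with the symmetries of the flow, this reduces the second derivative bounds to the linear maximum principle on the sphere. Second, $1/|Dg|$ satisfies a linear equation in the dual variables, and the Krylov--Safonov estimate shows that it is H\"older continuous (Lemma \ref{holder}). The singular term in the equation for $h$ is then just a H\"older coefficient, and an even reflection reduces the $C^{2+\beta}$ estimate to the interior one for concave equations.

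Several ideas come from earlier work. The dual point of view, the variable $s$ of Section \ref{s3} and the form of the bounds in Proposition \ref{est} are from \cite{HTW,HWZ1}. The closest precursor of Lemma \ref{key} is the auxiliary function of \cite[Section 3]{HWZ1}, which is the radial second derivative divided by a perturbed power of the speed. Proving H\"older continuity of the singular term first is also the strategy of \cite{DL,HWZ2} and, for blow-up limits, of \cite[Section 3]{HTW}. A related equation for a weighted normal derivative appears in \cite{S}. Rotating a half space about its boundary is an old device for Bessel operators \cite{We}, and an ODE in the normal variable is used in \cite{HWZ2}.

Section \ref{s2} contains the estimates for the support function. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s3}.

\medskip
\noindent{\bf Notation.}
We fix $0<t_0<T<T'<T^*$. The symbols $\lesssim$ and $\approx$ refer to constants depending on $\M_0,n,p,T,T'$, and in Section \ref{s3} also on $t_0$. We write
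\[
\gamma=\frac2\sigma,\qquad \lambda=\frac1{1+\sigma},\qquad a=1+\frac1\sigma,\qquad m=1+np .
\]
The usual parabolic H\"older spaces are denoted by $C^\beta$ and $C^{2+\beta}$. On $\{x_n\ge0\}$, the space $C_\mu^{0,\beta}$ consists of the functions that are $\beta$-H\"older for the distance
\[
|x'-\tilde x'|+|\sqrt{x_n}-\sqrt{\tilde x_n}|+|t-\tilde t|^{1/2}.
\]
We say that $U\in C_\mu^{2+\beta}$ if
\begin{equation}\label{norm}
U,\quad U_t,\quad U_i,\quad U_n,\quad U_{ij},\quad \sqrt{x_n}\,U_{in},\quad x_nU_{nn}\qquad(i,j<n)
\end{equation}
belong to $C_\mu^{0,\beta}$. We say that $U\in C_\mu^{k,2+\beta}$ if $D_x^\alpha\p_t^lU\in C_\mu^{2+\beta}$ for $|\alpha|+2l\le k$. On $\overline{\{v>0\}}$ these spaces are defined through local coordinates in which $\{v>0\}=\{x_n>0\}$. For (I3), $C^2$ coordinates suffice. Theorem \ref{main} will be proved in all smooth ones.

\section{Estimates for the support function}\label{s2}

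\subsection{Known results}
We use the following four results, and the classical Schauder theory.

\smallskip
\noindent(A) \emph{Approximation} \cite{C1,A2}. The solution $\M_t$ is the unique viscosity solution of \eqref{flow}. If smooth uniformly convex hypersurfaces converge to $\M_0$ in the Hausdorff distance, then the smooth solutions starting from them converge to $\M_t$, uniformly for $t\in[0,T']$.

\smallskip
\noindent(B) \emph{Weak Harnack inequality} \cite{KS,W}. Let $w\ge0$ be a continuous viscosity supersolution of a parabolic Pucci equation in $Q_R=B_R\times(-R^2,0]$. If $w\ge1$ on half of $Q_R'=B_{R/4}\times(-R^2/2,-R^2/4)$, in measure, then $w\ge c$ in $Q_{R/4}$. Here $c>0$ depends only on the dimension and the ellipticity constants.

\smallskip
\noindent(C) \emph{Evans--Krylov estimate with H\"older coefficients} \cite{W}. Let $G(N,x,t)$ be uniformly elliptic and concave in the matrix $N$, and H\"older continuous in $(x,t)$ with seminorm at most $C(1+|N|)$. Then viscosity solutions of $w_t=G(D^2w,x,t)$ are locally $C^{2+\beta}$ for some $\beta>0$, with an interior estimate. This covers functions with bounded weak derivatives $w_t,D^2w$ which solve the equation almost everywhere \cite{CKS}. We apply it to
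\[
w_t=-f\det(D^2w+E)^{-p},\qquad f\approx1,\quad D^2w+E\approx I,
\]
with $f,E$ H\"older continuous. To do so, replace the concave function $-\det^{-p}$ by the infimum of its tangent planes at the matrices in this range.

\smallskip
\noindent(D) \emph{A constant coefficient Schauder estimate} \cite[Theorem 1.1]{P}, see also \cite{DH,EM}. Let $L_0=-\p_t+\Delta_\xi+\rho\p_\rho^2+a\p_\rho$ on $\{\xi\in\R^{n-1},\ \rho\ge0\}$, and let $0<\beta<1$. For a small cylinder $Q$ centred on $\{\rho=0\}$, the cylinder $Q'$ of half its size, and $w\in C_\mu^{2+\beta}(\overline Q)$,
\[
\|w\|_{C_\mu^{2+\beta}(Q')}\le C\big(\|w\|_{L^\infty(Q)}+\|L_0w\|_{C_\mu^{0,\beta}(Q)}\big).
\]

\subsection{Subsolutions}
In this subsection $h(X,t)$ is the support function of a smooth uniformly convex solution. Functions on $\Sn$ are extended to $X\in\R^{n+1}\setminus\{0\}$ with homogeneity one, so that $D^2h(X)X=0$. The flow reads
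\begin{equation}\label{sphere}
\log(-h_t)+p\log\det(\nabla^2h+hI)=0\quad\text{on }\Sn .
\end{equation}
Equivalently, since $(n+2)p-1=p(\sigma+2)$, the restriction $u$ of $h$ to any hyperplane tangent to $\Sn$ satisfies
\begin{equation}\label{plane}
\log(-u_t)+p\log\det D^2u=-p(\sigma+2)\log|X| .
\end{equation}
Let $L$ be the linearization of \eqref{sphere}. On such a hyperplane,
\[
Lw=\frac{w_t}{u_t}+p\,u^{ij}w_{ij},\qquad (u^{ij})=(D^2u)^{-1}.
\]
Linear functions of $X$ satisfy $Lw=0$. Since $h_t<0$, the maximum principle holds on $\Sn$: if $w\le0$ at $t=0$ and $Lw\ge0$ wherever $w>0$, then $w\le0$.

Part (ii) of the next lemma is Chow's Harnack inequality \cite{C2,A1}.

\begin{lemma}\label{sym}
{\rm(i)} The function $B=h-mth_t$ satisfies $LB=0$.

{\rm(ii)} $h$ is a concave function of $\tau=t^{1/m}$.

{\rm(iii)} $L(R_{ij}^2h)\ge0$ for each rotation field $R_{ij}=X_i\p_j-X_j\p_i$.
\end{lemma}

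\begin{proof}
The left side of \eqref{sphere} is concave in $h$. So if $h^\theta$ is a smooth family of solutions with $h^0=h$, then $L(\p_\theta h^\theta)=0$ and $L(\p_\theta^2h^\theta)\ge0$ at $\theta=0$. Rotations give (iii). The family $e^{-\theta}h(X,e^{m\theta}t)$ has first derivative $-B$ and second derivative $B+\tau^2h_{\tau\tau}$. This gives (i), and shows that $\tau^2h_{\tau\tau}$ is a subsolution. It vanishes at $t=0$, and (ii) follows.
\end{proof}

\begin{lemma}\label{key}
For any fixed $e\in\R^{n+1}$, the function $V=(D^2h(e,e))^\lambda$ on $\Sn$ satisfies $LV\ge0$ wherever $V>0$.
\end{lemma}

\begin{proof}
Fix $X_0\in\Sn$, put $u(x)=h(X_0+x)$ for $x\perp X_0$, and write $e=e'+kX_0$ with $e'\perp X_0$. Since $D^2h(X)X=0$, on this hyperplane we have
\[
V=(1+|x|^2)^{\frac{1+\lambda}2}U^\lambda,\qquad U=D^2u(e'-kx,\,e'-kx).
\]
We compute at $x=0$. Let $W=(D^2u)^{1/2}$ and
\[
q=\frac{u_{te'}}{u_t},\qquad N=W^{-1}(D^2u_{e'})W^{-1},\qquad P=N-2kI,\qquad \omega=\frac{We'}{\sqrt U},
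\]
so that $|\omega|=1$. Differentiating \eqref{plane} once and twice in the direction $e'$ gives
\[
q+p\tr N=0,\qquad Lu_{e'e'}=q^2+p|N|^2-p(\sigma+2)|e'|^2 .
\]
Also $U_i=u_{e'e'i}-2ku_{e'i}$ and $U_{ij}=u_{e'e'ij}-4ku_{e'ij}+2k^2u_{ij}$. Hence
\[
u^{ij}U_iU_j=U|P\omega|^2,\qquad LU=q^2+p|P|^2-2npk^2-p(\sigma+2)|e'|^2 .
\]
The factor $(1+|x|^2)^{(1+\lambda)/2}$ contributes $p(1+\lambda)U^\lambda\tr(u^{ij})$ to $LV$, and $1+\lambda=\lambda(\sigma+2)$. Therefore
\[
\frac{LV}{\lambda U^{\lambda-1}}=q^2+p|P|^2-(1-\lambda)p|P\omega|^2-2npk^2+p(\sigma+2)\big(U\tr(u^{ij})-|e'|^2\big).
\]
The last term is nonnegative, since $\tr(u^{ij})$ exceeds the reciprocal of the least eigenvalue of $D^2u$. In an orthonormal basis ending with $\omega$, the first three terms add up to at least
\[
q^2+p\sum_{i<n}P_{ii}^2+\lambda pP_{nn}^2\ \ge\ \frac{(q+p\tr P)^2}{1+(n-1)p+p/\lambda}=\frac{(2npk)^2}{2np}=2npk^2,
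\]
by the Cauchy--Schwarz inequality. Thus $LV\ge0$.
\end{proof}

\subsection{The flow with a flat side}
From now on $h$ is the support function of the solution in Theorem \ref{main}, and $h_0=h(\cdot,0)$. Let $r=(X_1^2+\dots+X_n^2)^{1/2}$, and let $S=-e_{n+1}$ be the normal of the flat side. We put the origin at an interior point of $F_{T'}$. Then $0\le h\le h_0$ for $t\le T'$, $h_0$ vanishes on $\Sn$ only at $S$, and $h_0\approx r$ on the lower hemisphere. By (I3), $h_0$ is smooth and $\nabla^2h_0+h_0I>0$ on $\Sn\setminus\{S\}$. The only further use of (I1)--(I3) is in the next lemma (compare \cite[Lemma 2.1]{HWZ1}).

\begin{lemma}\label{init}
Let $K_0$ be the Gauss curvature of $\M_0$, as a function of the normal. On $\Sn$, near $S$,
\[
K_0^p\approx r,\qquad |D^2h_0|\lesssim r^{-1},\qquad \p_{n+1}^2h_0\lesssim r^{1+\sigma}.
\]
\end{lemma}

\begin{proof}
Near $\Gamma_0$ we have $r\approx|Dv|=g^{1/\sigma}|Dg|\approx g^{1/\sigma}$. At a given point, take an orthonormal frame whose last vector is $Dg/|Dg|$. Then
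\[
D^2v=g^{1/\sigma}\Lambda G\Lambda,\qquad
G=\begin{pmatrix}g_{ij}&\sqrt g\,g_{in}\\ \sqrt g\,g_{nj}&gg_{nn}+|Dg|^2/\sigma\end{pmatrix}_{i,j<n},
\]
where $\Lambda=\diag(1,\dots,1,g^{-1/2})$. By (I1) and (I2), $(g_{ij})_{i,j<n}\approx I$.

We claim that $\sqrt g\,g_{in}$ and $gg_{nn}$ tend to zero at $\Gamma_0$. Let $U$ denote $g$ in coordinates flattening $\Gamma_0$. The continuous functions $x_nU_{nn}$ and $\sqrt{x_n}U_{in}$ vanish on $\{x_n=0\}$, since otherwise integration in $x_n$ or $x_i$ would show that $U_n$ is unbounded. Also $U_i=O(\sqrt{x_n})$, so unit vectors tangent to the level sets have $x_n$-component $O(\sqrt{x_n})$. The claim follows by the chain rule.

Thus $G\approx I$ near $\Gamma_0$, and $K_0^p\approx(\det D^2v)^p\approx g^{1/\sigma}\approx r$. The function $u(x)=h_0(x,-1)$ is the Legendre transform of $v$, so $D^2u=(D^2v)^{-1}$ at $x=Dv$. Hence $|D^2u|\lesssim r^{-1}$ and $u_{nn}\lesssim r^{\sigma-1}$. Finally, $\p_{n+1}^2h_0(x,-1)=|x|^2u_{nn}$ by homogeneity.
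\end{proof}

\begin{proposition}\label{est}
On $\{X\in\Sn:X_{n+1}<0,\ r>0\}\times(0,T]$, the function $h$ is a smooth solution of \eqref{sphere}, and
\begin{equation}\label{bounds}
r\lesssim-h_t\lesssim r/t,\qquad |D^2h|\lesssim r^{-1},\qquad \p_{n+1}^2h\lesssim r^{1+\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: A barrier.} By Lemma \ref{init}, there is $c\in(0,1/T')$ with $K_0^p>ch_0$ on $\Sn\setminus\{S\}$. Let $\tilde h$ be a smooth solution with $\tilde h(\cdot,0)<h_0$, and suppose that it touches $(1-ct)h_0$ at some first time $t\le T'$. The contact point is not $S$, because $\tilde h(S,t)<0$. At that point $-\tilde h_t\le ch_0$. But also $\nabla^2\tilde h+\tilde hI\le\nabla^2h_0+h_0I$, so $-\tilde h_t\ge K_0^p>ch_0$, a contradiction. By (A),
\begin{equation}\label{barrier}
h\le(1-ct)h_0\qquad(0\le t\le T').
\end{equation}

{\bf Step 2: The speed.} Let $h^\eps$ be the smooth solution with initial value
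\[
h_0^\eps(X)=\int_{SO(n+1)}h_0(OX)\,\eta_\eps(O)\,dO+\eps|X|,
\]
where $\eta_\eps$ is a standard mollifier supported in $\{|O-I|\le\eps\}$. Below, $o(1)$ tends to zero with $\eps$, uniformly on $\Sn\times[0,T]$. Since $mth^\eps_t=\tau h^\eps_\tau$, Lemma \ref{sym}(ii) gives
\[
h^\eps_0-h^\eps(\cdot,t)\le-mth_t^\eps\lesssim h^\eps(\cdot,t)-h^\eps(\cdot,T')\qquad(t\le T).
\]
By \eqref{barrier} and $0\le h\le h_0$, it follows that
\begin{equation}\label{speed}
cth_0-o(1)\le-mth_t^\eps\le Ch_0+o(1).
\end{equation}
In particular, $B^\eps=h^\eps-mth^\eps_t\le Ch_0+o(1)$.

{\bf Step 3: Second derivatives.} Let $w$ be one of the subsolutions
\[
(\p_{n+1}^2h^\eps)^\lambda,\qquad R_{ij}^2h^\eps=D^2h^\eps(R_{ij},R_{ij})+O(r)\quad(i<j\le n).
\]
Near $S$ we have $|D^2h_0^\eps|\lesssim r^{-1}$. This follows from Lemma \ref{init} if $r\ge2\eps$, and from the Lipschitz bound for $h_0$ if $r\le2\eps$. Since $R_{ij}$ and the tangential part of $e_{n+1}$ have length at most $r$, we get $w(\cdot,0)\lesssim r^\lambda$ near $S$, uniformly in $\eps$. Away from $S$, $w(\cdot,0)$ converges locally uniformly, and its limit is at most $Ch_0$ by Lemma \ref{init}. Hence $w(\cdot,0)\le Ch_0+o(1)$.

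Fix a point $y_0$ strictly inside $\M_0$. Then for suitable $\delta_\eps\downarrow0$,
\[
w<CB^\eps+\delta_\eps(B^\eps-y_0\cdot X)\qquad\text{at }t=0 .
\]
The right side is a positive solution of the linearized equation. By Lemmas \ref{sym} and \ref{key} and the maximum principle, it bounds $w$ for all $t\le T$. So $w\le Ch_0+o(1)$. On $\Sn$ one has
\[
r^2\tr D^2h^\eps=\sum_{i<j\le n}D^2h^\eps(R_{ij},R_{ij})+\p_{n+1}^2h^\eps .
\]
Therefore, on the lower hemisphere,
\begin{equation}\label{second}
r^2|D^2h^\eps|\lesssim r+o(1),\qquad (\p_{n+1}^2h^\eps)^\lambda\lesssim r+o(1).
\end{equation}
By \eqref{speed} and \eqref{second}, equation \eqref{plane} for $h^\eps$ is uniformly parabolic on compact subsets of $\{X_{n+1}<0,\ r>0,\ t>0\}$ when $\eps$ is small. By (C) and the Schauder estimates, $h^\eps\to h$ smoothly there, and \eqref{bounds} follows.
\end{proof}

In particular, $v$ and $g$ are smooth in $\{v>0\}$ for $0<t<T^*$.

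\section{Regularity up to the interface}\label{s3}

\subsection{The equation near the interface}
After a rotation, $e_n$ is an arbitrary horizontal direction. We restrict $h$ to the hyperplane $X_n=1$ and set
\[
\zeta=h(\xi,1,-z,t),\qquad \xi\in\R^{n-1},\quad|\xi|<1,\quad z>1,\quad t_0<t<T .
\]
The point of $\M_t$ with normal $X=(\xi,1,-z)$ is $Dh(X)$, and its height is $v=-\zeta_z$. By \eqref{bounds} and homogeneity,
\begin{equation}\label{zb}
0\le\zeta\lesssim1,\qquad-\zeta_t\approx1,\qquad|D_\xi^2\zeta|\lesssim1,\qquad\zeta_{zz}\lesssim z^{-2-\sigma}.
\end{equation}
Introduce $\rho=z^{-\sigma}$ and $s=2\sqrt\rho$, so that the interface corresponds to $\rho=s=0$. For any function $w$, the chain rule gives $D^2_{\xi,z}w=\Lambda M[w]\Lambda$, where $\Lambda=\diag(1,\dots,1,-\sigma z^{-1-\sigma/2})$ and
\[
M[w]=\begin{pmatrix}w_{ij}&\sqrt\rho\,w_{i\rho}\\ \sqrt\rho\,w_{j\rho}&\rho w_{\rho\rho}+aw_\rho\end{pmatrix}_{i,j<n}
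=D^2_{\xi,s}w+(1+\gamma)\frac{w_s}{s}\,e_n\otimes e_n .
\]
With $M=M[\zeta]$, equation \eqref{plane} becomes
\begin{equation}\label{zeq}
(-\zeta_t)^{1/p}\det M=F:=\sigma^{-2}\big(1+(1+|\xi|^2)\rho^\gamma\big)^{-\frac{\sigma+2}2},
\end{equation}
and $Lw=w_t/\zeta_t+p\tr(M^{-1}M[w])$.

By \eqref{zb} and \eqref{zeq}, the positive matrix $M$ has bounded diagonal entries and $\det M\approx1$. So $M\approx I$, and in particular $\zeta_{zz}\approx z^{-2-\sigma}$. Since $\zeta$ is bounded and convex in $z$, we have $\zeta_z\to0$ as $z\to\infty$. Integration gives $v\approx z^{-1-\sigma}$. As $v=\sigma z^{-1-\sigma}\zeta_\rho$, we conclude that
\begin{equation}\label{unif}
M\approx I,\qquad \zeta_\rho=2\zeta_s/s\approx1,\qquad |D^2_{\xi,s}\zeta|\lesssim1 .
\end{equation}

\subsection{Regularity for $\zeta$}
All statements below are local up to $\{s=0\}$. Derivatives in $\xi$ and $t$ are called tangential, and are denoted by $\p$.

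\begin{lemma}\label{holder}
The function $\psi=zv^\lambda=(\sigma\zeta_\rho)^\lambda\approx1$ is H\"older continuous in $(\xi,s,t)$.
\end{lemma}

\begin{proof}
We first compute in the variables $(\xi,z)$. Differentiating \eqref{plane} in $z$ gives $Lv=p(\sigma+2)z/|X|^2$. Also $(D^2\zeta)^{-1}Dv=-(0,\dots,0,1)$, because $v=-\zeta_z$. Hence
\begin{align*}
L\psi&=p\lambda v^{\lambda-1}\Big((\sigma+2)\frac{z^2}{|X|^2}+(1-\lambda)\frac{zv_z}v-2\Big)\\
&=p\lambda v^{\lambda-1}\Big(\sigma\frac{z\psi_z}\psi-(\sigma+2)\frac{1+|\xi|^2}{|X|^2}\Big).
\end{align*}
Here $v^{\lambda-1}\approx s^{-2}$, $z\psi_z=-\frac\sigma2s\psi_s$ and $|X|^{-2}\approx s^{2\gamma}$. Multiplying by $-\zeta_t$, we find, in the variables $(\xi,s)$,
\[
\mathcal L\psi:=-\psi_t+\tr(AD^2\psi)+b\,\frac{\psi_s}s=O(s^{2\gamma-2}),
\]
where $A=-p\zeta_tM^{-1}\approx I$ and $(1+\gamma)A_{nn}\le b\lesssim1$. For $\kappa=\min\{\gamma,1\}$ it follows that
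\begin{equation}\label{bar}
|\mathcal L\psi|\le C_1\mathcal L(s^\kappa),\qquad\mathcal L(s^{-\kappa})\le0 .
\end{equation}

Now put $s=|\eta|$ with $\eta\in\R^2$. For a function of $(\xi,|\eta|,t)$, the term $w_s/s$ is the second derivative in the angular direction. So, off the axis $\{\eta=0\}$, $\mathcal L$ acts as a uniformly parabolic operator in $(\xi,\eta,t)$ without lower order terms. Let $Q_R$ be any small cylinder in these variables. By \eqref{bar}, the nonnegative functions
\[
w_1=\psi-\inf_{Q_R}\psi+C_1\big(\sup_{Q_R}s^\kappa-s^\kappa\big),\qquad
w_2=\sup_{Q_R}\psi-\psi+C_1\big(\sup_{Q_R}s^\kappa-s^\kappa\big)
\]
are supersolutions off the axis. For $\eps>0$, the function $\min\{w_i+\eps s^{-\kappa},\sup w_i\}$ is constant near the axis, so it is a viscosity supersolution in all of $Q_R$. Applying (B) to it and letting $\eps\to0$, we see that (B) holds for $w_i$. One of $w_1,w_2$ is at least $\frac12\osc_{Q_R}\psi$ on half of $Q_R'$. Therefore
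\[
\osc_{Q_{R/4}}\psi\le\Big(1-\frac c2\Big)\osc_{Q_R}\psi+CR^\kappa ,
\]
and the lemma follows by iteration.
\end{proof}

\begin{lemma}\label{tan}
All tangential derivatives of $\zeta$ and $\zeta_\rho$ are locally bounded.
\end{lemma}

\begin{proof}
Extend $\zeta$ evenly in $s$. By \eqref{zb} and \eqref{unif}, the extension has bounded weak derivatives $\zeta_t$ and $D^2\zeta$. The reflection conjugates $M$ by $\diag(1,\dots,1,-1)$, so almost everywhere
\[
\zeta_t=-F^p\det(D^2\zeta+E)^{-p},\qquad E=\frac{1+\gamma}{2\sigma}\,\psi^{1+\sigma}\,e_n\otimes e_n .
\]
By Lemma \ref{holder} and (C), $\zeta\in C^{2+\beta}$ for some $0<\beta<\min\{\gamma,1\}$.

For an even function $w$ we have $w_s/s=\int_0^1w_{ss}(\xi,\theta s,t)\,d\theta$. So its $C^{2+\beta}$ norm in $(\xi,s,t)$ is equivalent to its $C_\mu^{2+\beta}$ norm in $(\xi,\rho,t)$, and controls $M[w]$ in $C^\beta$. Thus (D) is the $C^{2+\beta}$ estimate for $-w_t+\tr M[w]$. By freezing coefficients, it also holds for
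\[
-w_t+\tr(AM[w]),\qquad A\in C^\beta,\quad A\approx I,\quad A_{in}=0\ \text{ on }\{s=0\}\quad(i<n).
\]
Indeed, the operator frozen at a point of $\{s=0\}$ becomes $L_0$ after a linear change of $\xi$ and a dilation of $s$.

Take the logarithm of \eqref{zeq}, and form a tangential difference quotient $w$ of $\zeta$. Since $\zeta_{is}=0$ on $\{s=0\}$, $w$ solves an equation of the above type. Its right side is bounded in $C^\beta$, as all tangential derivatives of $F$ lie in $C^\beta$. Hence $\p\zeta\in C^{2+\beta}$.

Suppose that $\p^j\zeta\in C^{2+\beta}$ for $j\le k$, where $k\ge1$. Differentiating the equation gives $L(\p^k\zeta)=f_k$, where $f_k$ is a smooth function of $\xi$, $\rho^\gamma$ and of $\p^j\zeta_t$, $M[\p^j\zeta]$ with $j<k$. So $f_k$ and the coefficients of $L$ have first tangential derivatives in $C^\beta$. Difference quotients then give $\p^{k+1}\zeta\in C^{2+\beta}$. By induction this holds for all $k$, and it also bounds $\p^k\zeta_\rho=2\p^k\zeta_s/s$.
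\end{proof}

For normal derivatives we use the usual conormal classes. For $\delta\in\R$, let $\A^\delta$ be the set of functions, smooth in $\{\rho>0\}$, such that
\[
|\p^k\p_\rho^jf|\le C_{k,j}(1+\rho^{\delta-j})\qquad\text{for all }k,j\ge0,
\]
locally up to $\{\rho=0\}$. Tangential derivatives preserve $\A^\delta$, and the Leibniz rule gives
\begin{equation}\label{rules}
\p_\rho\A^\delta\subset\A^{\delta-1},\qquad\rho\A^\delta\subset\A^{\delta+1},\qquad
\A^{\delta'}\A^\delta\subset\A^\delta\quad\text{if }\delta'\ge\max\{\delta,0\}.
\end{equation}
For $\delta\ge0$, the class $\A^\delta$ is closed under composition with smooth functions, and under the averages $f\mapsto\int_0^1\theta^cf(\xi,\theta\rho,t)\,d\theta$ with $c\ge0$.

Let $d=\gamma$ if $\gamma$ is not an integer, and let $d>0$ be arbitrary otherwise. In both cases $F\in\A^d$.

\begin{lemma}\label{nor}
$\zeta_\rho\in\A^d$ and $\zeta\in\A^{d+1}$.
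\end{lemma}

\begin{proof}
Expanding the determinant in \eqref{zeq} by the Schur complement gives
\begin{equation}\label{ode}
\rho\zeta_{\rho\rho}+a\zeta_\rho=f:=\rho\,(D_\xi^2\zeta)^{-1}(D_\xi\zeta_\rho,D_\xi\zeta_\rho)+\frac{F}{(-\zeta_t)^{1/p}\det D_\xi^2\zeta}.
\end{equation}
Here $f$ is a smooth function of $\xi,\rho,\rho^\gamma$ and of tangential derivatives of $\zeta$ and $\zeta_\rho$. We have $\rho\p_\rho\zeta_\rho=f-a\zeta_\rho$ and $\rho\p_\rho\zeta=\rho\zeta_\rho$. Starting from Lemma \ref{tan}, induction on $j$ shows that all $(\rho\p_\rho)^j\p^k\zeta_\rho$ and $(\rho\p_\rho)^j\p^k\zeta$ are locally bounded. Thus $\zeta_\rho\in\A^0$.

Suppose that $\zeta_\rho\in\A^\delta$ with $\delta\ge0$. Then $\zeta\in\A^{\delta+1}$, and the first term of $f$ lies in $\rho\A^\delta\subset\A^{\delta+1}$. So $f\in\A^{\min\{\delta+1,d\}}$. As $\zeta_\rho$ is bounded, \eqref{ode} integrates to
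\[
\zeta_\rho=\int_0^1\theta^{a-1}f(\xi,\theta\rho,t)\,d\theta\in\A^{\min\{\delta+1,d\}} .
\]
After finitely many steps we reach $\delta=d$.
\end{proof}

\subsection{Regularity for $g$ and $v$}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: The interface.} The function $\zeta|_{\rho=0}=\lim_{z\to\infty}h(\xi,1,-z,t)$ is the support function of $F_t$, evaluated at $(\xi,1)$. It is smooth in $(\xi,t)$, and $D_\xi^2\zeta\approx I$. As $e_n$ was arbitrary, $\Gamma_t$ is smooth, uniformly convex and smooth in $t$.

{\bf Step 2: The gradient of $g$.} By Euler's relation, the point $Dh(X)$ has horizontal coordinates
\[
y'=D_\xi\zeta,\qquad y_n=\zeta-\xi\cdot D_\xi\zeta+\sigma\rho\zeta_\rho .
\]
So the map $(\xi,\rho,t)\mapsto(y,t)$ is of class $\A^{d+1}$, and in particular $C^1$ up to $\{\rho=0\}$. There it parametrizes the interface, and
\[
D_\xi y'=D_\xi^2\zeta,\qquad(\xi,1)\cdot\p_{\xi_i}y=0,\qquad(\xi,1)\cdot\p_\rho y=(1+\sigma)\zeta_\rho .
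\]
Its Jacobian is therefore $(1+\sigma)\zeta_\rho\det D_\xi^2\zeta\approx1$. Thus $(\xi,\rho,t)$ are $C^1$ coordinates on $\overline{\{v>0\}}$ near the interface. Since $(Dv,v_t)=z^{-1}(\xi,1,-\zeta_t)$ and $g=(av)^{1/a}$, Lemma \ref{nor} gives
\begin{equation}\label{Dg}
(Dg,g_t)=(av)^{-\lambda}(Dv,v_t)=\frac{(\xi,1,-\zeta_t)}{a^\lambda\psi}\in\A^d .
\end{equation}

{\bf Step 3: Change of coordinates.} Let $(x',x_n,t)$ be any smooth local coordinates in which $\{v>0\}=\{x_n>0\}$. As a function of $(\xi,\rho,t)$, $x$ is of class $\A^{d+1}$ and $x_n=0$ on $\{\rho=0\}$. So $x_n=\rho J$ with
\[
J=\int_0^1(\p_\rho x_n)(\xi,\theta\rho,t)\,d\theta\in\A^d,\qquad J\approx1 .
\]
In particular, the tangential derivatives of $x_n$ lie in $\rho\A^d$. By Cramer's rule, $\p_{x_n}$ is a combination of $\p_\xi$ and $\p_\rho$, and the new tangential derivatives are combinations of $\p_\xi,\p_t$ and $\rho\p_\rho$, all with coefficients in $\A^d$.

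By \eqref{rules}, for every $\delta\le d$, the new tangential derivatives preserve $\A^\delta$, and $\p_{x_n}$ maps it into $\A^{\delta-1}$. Since $x_n\approx\rho$, a function of class $\A^d$ is also of class $\A^d$ in the new coordinates. By \eqref{Dg}, $g$ is then of class $\A^{d+1}$ in the new coordinates, that is,
\begin{equation}\label{final}
|D_{x',t}^k\,\p_{x_n}^jg|\le C_{k,j}\big(1+x_n^{1+d-j}\big)\qquad\text{for all }k,j\ge0 .
\end{equation}

{\bf Step 4: Conclusion.} If $\gamma$ is an integer, then $d$ is arbitrary, and \eqref{final} bounds all derivatives of $g$. This proves (1).

Otherwise let $\delta=\gamma-[\gamma]\in(0,1)$, and let $U$ be a derivative of $g$ of order at most $[\gamma]$. Then $U\in\A^{1+\delta}$ in the coordinates $(x,t)$, so $U$, $U_t$, $U_i$, $U_n$, $U_{ij}$, $U_{in}$ and $x_nU_{nn}$ lie in $\A^\delta$. A function in $\A^\delta$ has bounded tangential derivatives, and its derivative with respect to $\varsigma=\sqrt{x_n}$ is $O(\varsigma^{2\delta-1})$. It therefore belongs to $C_\mu^{0,\beta_0}$, where $\beta_0=\min\{1,2\delta\}$. Multiplication by $\sqrt{x_n}$ preserves this space. So all the functions in \eqref{norm} belong to it, which proves (2).

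In both cases $g\in C_\mu^{2+\beta}$ for small $\beta>0$. Since $t_0$, $T$ and $e_n$ were arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the coordinates $(x,t)$, \eqref{Dg} and \eqref{final} show that $g=x_nJ$ with $J\in\A^d$ and $J\approx1$. Hence $v=g^a/a\in x_n^a\A^0$. This gives $|D^jv|\le C_jx_n^{a-j}$ for all $j$, and so $v\in C^{[a],a-[a]}$ when $a$ is not an integer. If $a$ is an integer, then so is $\gamma$, and $v=g^a/a$ is smooth by Theorem \ref{main}(1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} B. Andrews, Harnack inequalities for evolving hypersurfaces. {\em Math. Z.} 217 (1994), 179--197.

\bibitem{A2} B. Andrews, Motion of hypersurfaces by Gauss curvature. {\em Pacific J. Math.} 195 (2000), 1--34.

\bibitem{CW} A. Chau and B. Weinkove, Smoothness up to the free boundary for the $p$-Laplacian evolution equation and the $\alpha$-Gauss curvature flow. arXiv:2412.10144.

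\bibitem{C1} B. Chow, Deforming convex hypersurfaces by the $n$th root of the Gaussian curvature. {\em J. Differential Geom.} 22 (1985), 117--138.

\bibitem{C2} B. Chow, On Harnack's inequality and entropy for the Gaussian curvature flow. {\em Comm. Pure Appl. Math.} 44 (1991), 469--483.

\bibitem{CKS} M. G. Crandall, M. Kocan and A. \'Swi\c{e}ch, $L^p$-theory for fully nonlinear uniformly parabolic equations. {\em Comm. Partial Differential Equations} 25 (2000), 1997--2053.

\bibitem{DH} P. Daskalopoulos and R. Hamilton, The free boundary in the Gauss curvature flow with flat sides. {\em J. Reine Angew. Math.} 510 (1999), 187--227.

\bibitem{DL} P. Daskalopoulos and K.-A. Lee, Worn stones with flat sides all time regularity of the interface. {\em Invent. Math.} 156 (2004), 445--493.

\bibitem{DS} P. Daskalopoulos and O. Savin, $C^{1,\alpha}$ regularity of solutions to parabolic Monge--Amp\`ere equations. {\em Amer. J. Math.} 134 (2012), 1051--1087.

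\bibitem{EM} C. L. Epstein and R. Mazzeo, {\em Degenerate diffusion operators arising in population biology}. Ann. of Math. Studies 185, Princeton Univ. Press, 2013.

\bibitem{H} R. Hamilton, Worn stones with flat sides. {\em Discourses Math. Appl.} 3 (1994), 69--78.

\bibitem{HTW} G. Huang, L. Tang and X.-J. Wang, Regularity of free boundary for the Monge--Amp\`ere obstacle problem. arXiv:2111.10575.

\bibitem{HWZ1} G. Huang, X.-J. Wang and Y. Zhou, Long time regularity of the $p$-Gauss curvature flow with flat side. arXiv:2403.12292.

\bibitem{HWZ2} G. Huang, X.-J. Wang and Y. Zhou, Regularity of the $p$-Gauss curvature flow with flat side. arXiv:2407.05663.

\bibitem{KLR} L. Kim, K.-A. Lee and E. Rhee, $\alpha$-Gauss curvature flows with flat sides. {\em J. Differential Equations} 254 (2013), 1172--1192.

\bibitem{KS} N. V. Krylov and M. V. Safonov, A property of the solutions of parabolic equations with measurable coefficients. {\em Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 161--175.

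\bibitem{P} C. A. Pop, $C^0$-estimates and smoothness of solutions to the parabolic equation defined by Kimura operators. {\em J. Funct. Anal.} 272 (2017), 47--82; arXiv:1406.0742.

\bibitem{S} O. Savin, A localization theorem and boundary regularity for a class of degenerate Monge--Amp\`ere equations. {\em J. Differential Equations} 256 (2014), 327--388.

\bibitem{T} K. Tso, Deforming a hypersurface by its Gauss--Kronecker curvature. {\em Comm. Pure Appl. Math.} 38 (1985), 867--882.

\bibitem{W} L. Wang, On the regularity theory of fully nonlinear parabolic equations I, II. {\em Comm. Pure Appl. Math.} 45 (1992), 27--76 and 141--178.

\bibitem{We} A. Weinstein, Generalized axially symmetric potential theory. {\em Bull. Amer. Math. Soc.} 59 (1953), 20--38.

\end{thebibliography}

\end{document}
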